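\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\vertex}{Vt}
\DeclareMathOperator{\edge}{Edge}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\inp}{in}
\DeclareMathOperator{\out}{out}

\title{A short proof that the graphical category is Eilenberg-Zilber}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Eilenberg-Zilber category, Reedy category, graphical set, absolute pushout, properad.}

\begin{document}

\begin{abstract}
Hackney, Robertson, and Yau showed that the graphical category satisfies two definitions of Eilenberg-Zilber category.
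We give a short proof of their theorem.
The absolute pushouts required by the first definition are obtained from one idempotent for each unary vertex, without the Eilenberg-Zilber lemma.
The second definition turns out to be a formal consequence of the first.
\end{abstract}

\maketitle

\section{Introduction}

The graphical category $\Gamma$ of \cite{hry} plays the role for properads that the simplicial category $\Delta$ plays for categories and the dendroidal category $\Omega$ plays for operads.
To argue by skeletal induction with presheaves on such a category, one needs control over its codegeneracies.
There are two standard ways to express this control.
Berger and Moerdijk \cite{bm} ask that split epimorphisms have absolute pushouts (Definition~\ref{def:bm}).
Moerdijk and Nuiten \cite{mn} ask that split epimorphisms be determined by their sections (Definition~\ref{def:mn}).
This note gives a new proof of the following result of Hackney, Robertson, and Yau, the main theorem of \cite{factorizations}.

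\begin{theorem}\label{main}
The category $\Gamma$, with the number of vertices as degree, is both an EZ-category as defined in \cite{bm} and an Eilenberg-Zilber category as defined in \cite{mn}.
\end{theorem}

The original argument \cite[\S 4]{factorizations} starts from the two sections of a codegeneracy and then divides in two.
For the first definition, it proves the Eilenberg-Zilber lemma for all presheaves on $\Gamma$, deduces that two codegeneracies have an absolute pushout, and pastes the resulting squares.
For the second, it shows by a separate induction that every section of the edge function of an iterated codegeneracy lifts to $\Gamma$.

Two general methods are also available.
Campion \cite{campion}, extending work of Cisinski \cite{cisinski} and of Bergner and Rezk \cite{br}, obtains absolute pushouts from a strengthened condition on sections.
This condition has to be checked in each example, and the proof of the criterion passes through the Eilenberg-Zilber lemma and the splitting of idempotents.
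Alternatively, one can find compatible sections for each pair of elementary codegeneracies, according to their relative position, and then paste.
This is the classical method for $\Delta$ \cite{jt}; see Isaacson \cite{isaacson} for cubes, and Burkin \cite{burkin} for a family of categories of trees and graphs.

Our argument is closest to this last method, but it treats arbitrary iterated codegeneracies at once.
A vertex $v$ with one input and one output gives an idempotent $\pi_v$, which moves the input of $v$ to its output and fixes all other edges.
We show that a map factors through the collapse of a set $S$ of such vertices exactly when it is invariant under $\pi_v$ for all $v\in S$, and that this remains true after applying any functor (Proposition~\ref{key}).
Invariance for $S$ and for $T$ is the same as invariance for $S\cup T$, and this is the universal property of the pushout.
No presheaves or nondegenerate elements appear, and there are no squares to paste.

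The other half of Theorem~\ref{main} then requires no further work with graphs, because of the following general fact, whose proof takes a few lines.

\begin{theorem}\label{comparison}
Every EZ-category as defined in \cite{bm} is an Eilenberg-Zilber category as defined in \cite{mn}.
\end{theorem}

The introduction of \cite{factorizations} expects these two notions to be incomparable, while noting that no counterexample to this implication was known.
We are not aware of an earlier proof of it.

\begin{remark}
The only results about $\Gamma$ that we quote are the three listed in Section~\ref{sec:gamma}.
They come from the earlier monograph \cite{hry}, they are also used in the original proof, and none of them concerns sections or pushouts.
No result of \cite{factorizations} is used.
That paper also treats wheeled graphs and Segal properads, which we do not revisit.
\end{remark}

\section{The graphical category \texorpdfstring{$\Gamma$}{Gamma}}\label{sec:gamma}

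We begin by recalling what is needed from \cite[Chapter 6]{hry}; a shorter account is in \cite{lectures}.
A \textbf{graph} is finite, directed, and connected, may have legs, and has no directed cycles.
Each edge is an input of at most one vertex and an output of at most one vertex.
The graph $\uparrow$, with one edge and no vertices, is allowed.
If the legs of $H$ are matched with the inputs and outputs of a vertex $w$ of $G$, then $G(H_w)$ denotes the result of substituting $H$ for $w$.

The objects of $\Gamma$ are the properads freely generated by graphs, and we denote each by its graph.
A morphism $f\colon G\to H$ is a map of properads whose image is a subgraph of $H$ \cite[Definition 6.46]{hry}.
Its effect on colors is a function $f_0\colon \edge(G)\to\edge(H)$, and $(gf)_0=g_0f_0$.
There are three basic kinds of morphism \cite[\S 6.1]{hry}.
In the first two, $P$ is a graph with exactly two vertices.
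\begin{itemize}
\item An \textbf{inner coface} $H\to H(P_u)$ replaces a vertex $u$ of $H$ by $P$.
\item An \textbf{outer coface} $H\to P(H_w)$ includes $H$ in the graph obtained by substituting it for a vertex $w$ of $P$.
\item Call a vertex $v$ of $G$ \textbf{unary} if it has exactly one input $\inp(v)$ and exactly one output $\out(v)$.
The \textbf{codegeneracy} $s_v\colon G\to G/v$, where $G/v=G(\uparrow_v)$, deletes $v$ and identifies $\inp(v)$ with $\out(v)$.
\end{itemize}
On edges, a coface is the evident injection and a codegeneracy is the evident quotient map.
We use the following facts.
\begin{enumerate}
\item[(A)] Parallel morphisms $f,g$ with $f_0=g_0$ are equal \cite[Corollary 6.62]{hry}.
\item[(B)] Each morphism can be written as $\partial i\sigma$, where $\sigma$ is a composite of codegeneracies, $i$ is an isomorphism, and $\partial$ is a composite of cofaces; the composites may be empty \cite[Theorem 6.57]{hry}.
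\item[(C)] The category $\Gamma$ is generalized Reedy, with $\deg G=|\vertex(G)|$, with $\Gamma^+$ generated by isomorphisms and cofaces, and with $\Gamma^-$ generated by isomorphisms and codegeneracies \cite[6.65 \& 6.70]{hry}.
In particular, isomorphisms preserve degree and the other maps of $\Gamma^+$ raise it.
\end{enumerate}

\begin{definition}
Let $S$ be a set of unary vertices of $G$.
A map $s\colon G\to H$ is a \textbf{collapse of $S$} if it is the composite of the codegeneracies at the vertices of $S$, taken in some order, followed by an isomorphism.
\end{definition}

A vertex $w\neq v$ is unary in $G/v$ if and only if it is unary in $G$.
Hence every set $S$ of unary vertices has a collapse, and the map $i\sigma$ in (B) is a collapse.
Composing the quotient maps on edges shows that, for any collapse $s$ of $S$,
\begin{equation}\label{fibers}
\begin{gathered}
\text{the fibers of $s_0$ are the classes of the equivalence relation}\\
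\text{generated by $\inp(v)\sim\out(v)$ for $v\in S$.}
\end{gathered}
\tag{$\ast$}
\end{equation}

\section{An EZ structure on \texorpdfstring{$\Gamma$}{Gamma}}\label{sec:bm}

In this section we verify the axioms of Berger and Moerdijk.
The main step is Proposition~\ref{key}.
It uses only one of the two sections of a codegeneracy that appear in \cite[\S 4]{factorizations}, and we construct that one first.

\begin{lemma}\label{section}
Each codegeneracy $s_v\colon G\to G/v$ has a section $d_v$ such that the idempotent
\[
\pi_v=d_vs_v\colon G\to G
\]
sends $\inp(v)$ to $\out(v)$ and fixes every other edge.
Consequently, every collapse is a split epimorphism.
\end{lemma}

\begin{proof}
Give the merged edge of $G/v$ the name $\out(v)$, so that $\edge(G/v)=\edge(G)\setminus\{\inp(v)\}$.

Suppose that $\inp(v)$ is an output of a vertex $u$.
As $G$ has no directed cycles, $u\neq v$ and no other edge joins $u$ and $v$.
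Let $P$ be the graph formed by $u$, $v$, and their edges.
The legs of $P$ are the inputs and outputs of $u$ in $G/v$, and $G=(G/v)(P_u)$.
Let $d_v$ be the corresponding inner coface.

Otherwise $\inp(v)$ is an input leg of $G$, so $\out(v)$ is an input leg of $G/v$.
Take a corolla with vertex $w$ and with the inputs and outputs of $G/v$, and form $P$ by grafting $v$ onto its input $\out(v)$.
Then $G=P((G/v)_w)$, and we let $d_v$ be the corresponding outer coface.
(If $G/v={\uparrow}$, this is the inclusion of the output leg of the corolla $G$.)

In both cases $(d_v)_0$ is the inclusion of $\edge(G)\setminus\{\inp(v)\}$ in $\edge(G)$.
Thus $s_vd_v=\Id$ by (A), and $\pi_v$ acts on edges as stated.
\end{proof}

\begin{proposition}\label{key}
Let $s\colon G\to H$ be a collapse of $S$, and let $F\colon\Gamma\to\mathcal C$ be any functor.
A morphism $x\colon FG\to X$ factors through $Fs$ if and only if
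\[
x\circ F\pi_v=x\qquad\text{for all } v\in S.
\]
\end{proposition}

\begin{proof}
For $v\in S$ we have $s\pi_v=s$ by \eqref{fibers} and (A), so the condition is necessary.

Conversely, suppose that it holds.
Since $G$ has no directed cycles, we can list $S$ as $v_1,\dots,v_n$ so that $\out(v_i)=\inp(v_j)$ implies $i<j$.
Set
\[
\pi=\pi_{v_n}\cdots\pi_{v_1}.
\]
If $j<i$, then neither $\inp(v_i)$ nor $\out(v_i)$ is the input of $v_j$, so $\pi_{v_j}$ fixes both of these edges.
The factor $\pi_{v_i}$ then sends them to the same edge.
Hence $\pi_0(\inp(v_i))=\pi_0(\out(v_i))$ for every $i$, and by \eqref{fibers} the function $\pi_0$ is constant on the fibers of $s_0$.

Let $d$ be any section of $s$.
Each edge $e$ lies in the same fiber of $s_0$ as $d_0s_0(e)$, so $\pi=\pi ds$ by (A).
Therefore
\[
x=x\circ F\pi=\bigl(x\circ F(\pi d)\bigr)\circ Fs. \qedhere
\]
\end{proof}

A commutative square is an \textbf{absolute pushout} if every functor takes it to a pushout.\footnote{It is equivalent to ask this of the Yoneda embedding alone \cite{pare}, which gives the \emph{strong pushouts} of \cite{br,factorizations}. We do not need the equivalence: Corollary~\ref{pushouts} treats all functors, while Lemma~\ref{same sections} uses only the functors $\hom(r,-)$.}

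\begin{corollary}\label{pushouts}
Any two collapses $s\colon G\to H$ and $t\colon G\to K$ have an absolute pushout.
\end{corollary}

\begin{proof}
Suppose that $s$ and $t$ are collapses of $S$ and $T$, and let $r\colon G\to L$ be a collapse of $S\cup T$.
We have $r\pi_v=r$ for all $v\in S\cup T$.
So Proposition~\ref{key}, applied to the identity functor, gives a commutative square
\[
\begin{tikzcd}
G \arrow[r,"s"] \arrow[d,"t"'] & H \arrow[d,"p"] \\
K \arrow[r,"q"'] & L
\end{tikzcd}
\]
with $ps=r=qt$.

Let $F$ be any functor out of $\Gamma$, and suppose that $x=y\circ Fs=z\circ Ft$.
By Proposition~\ref{key} for $s$ and for $t$, we have $x\circ F\pi_v=x$ for all $v\in S\cup T$.
By the same proposition for $r$, there is a map $h$ with $x=h\circ Fr$.
The maps $Fs$, $Ft$, and $Fr$ are split epimorphisms.
Cancelling the first two gives $y=h\circ Fp$ and $z=h\circ Fq$, and cancelling the third shows that $h$ is unique.
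\end{proof}

We now recall \cite[Definition 6.7]{bm}.

\begin{definition}\label{def:bm}
A small category with an $\mathbb N$-valued degree function on its objects is an \textbf{EZ-category} if the following hold.
\begin{enumerate}
\item Isomorphisms preserve degree, and all other monomorphisms raise it.
\item Each map is of the form $ms$, with $s$ a split epimorphism and $m$ a monomorphism.
\item Two split epimorphisms out of the same object have an absolute pushout.
\end{enumerate}
\end{definition}

\begin{theorem}\label{gamma bm}
With $\deg G=|\vertex(G)|$, the category $\Gamma$ is an EZ-category.
Its monomorphisms are the maps of $\Gamma^+$, and its split epimorphisms are the maps of $\Gamma^-$.
\end{theorem}

\begin{proof}
Maps of $\Gamma^+$ are injective on edges, hence are monomorphisms by (A).
Maps of $\Gamma^-$ are split epimorphisms by Lemma~\ref{section}.
By (B), any map can be written as $f=\partial s$ with $\partial\in\Gamma^+$ and with $s\in\Gamma^-$ a collapse.
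This proves (2).

Now recall that a monic split epimorphism is invertible.
If $f$ is a monomorphism, then so is $s$; thus $s$ is invertible and $f\in\Gamma^+$.
Condition (1) follows from (C).
If $f$ is a split epimorphism, then so is $\partial$; thus $\partial$ is invertible and $f$ is a collapse, which lies in $\Gamma^-$.
Condition (3) follows from Corollary~\ref{pushouts}.
\end{proof}

\section{A comparison of the two definitions}\label{sec:mn}

It remains to pass from absolute pushouts to sections.
The following is \cite[Definition 5.1]{mn}.

\begin{definition}\label{def:mn}
A generalized Reedy category $\mathcal R$ is an \textbf{Eilenberg-Zilber category} if the maps of $\mathcal R^-$ are exactly the split epimorphisms, and each of them is determined by its set of sections.
\end{definition}

\begin{lemma}\label{same sections}
Let $s,t\colon a\to b$ be split epimorphisms in a small category, and suppose that they have an absolute pushout.
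If $s$ and $t$ have the same sections, then $s=t$.
\end{lemma}

\begin{proof}
Let $p,q\colon b\to c$ complete the absolute pushout, so that $ps=qt$.
Composing with a common section of $s$ and $t$ gives $p=q$.
Since $\hom(c,-)$ takes the square to a pushout of sets, $\Id_c$ factors through $p$ or $q$.
So there is a map $j\colon c\to b$ with $pj=\Id_c$.

Let $\chi\colon\hom(b,b)\to\{0,1\}$ take the value $1$ at $\Id_b$ and $0$ elsewhere.
The hypothesis on sections says that $\chi(sh)=\chi(th)$ for all $h\colon b\to a$.
Since $\hom(b,-)$ also takes the square to a pushout, there is a function $\varphi\colon\hom(b,c)\to\{0,1\}$ with $\chi(g)=\varphi(pg)$ for all $g\colon b\to b$.
Then
\[
\chi(jp)=\varphi(pjp)=\varphi(p)=\chi(\Id_b)=1,
\]
so $jp=\Id_b$.
Hence $s=jps=jpt=t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{gamma bm}, the category $\Gamma$ is an EZ-category, and in the generalized Reedy structure (C) the maps of $\Gamma^-$ are exactly the split epimorphisms.
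By Lemma~\ref{same sections}, each of them is determined by its sections.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{comparison}]
An EZ-category $\mathcal R$ has a generalized Reedy structure in which $\mathcal R^+$ consists of the monomorphisms and $\mathcal R^-$ of the split epimorphisms \cite[after Definition 6.7]{bm}.
Now apply Lemma~\ref{same sections}.
\end{proof}

\begin{remark}
The same lemma settles the parallel question about strict Reedy categories raised in the introduction of \cite{factorizations}.
In an elegant Reedy category $\mathcal R$, the maps of $\mathcal R^-$ are split epimorphisms, and any two with the same domain have a strong pushout \cite[\S 3]{br}.
By Lemma~\ref{same sections} they are determined by their sections, so $\mathcal R$ is EZ-Reedy in the sense of \cite[\S 4]{br}.
The converse is proved there, and so the two notions coincide.
\end{remark}

\end{document}
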